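\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\ee}{\varepsilon}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Om}{{\overline\Omega}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Cr}{\mathcal C}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Limit states and rate of concentration for fast diffusion\\ with a given potential, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour of $\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla V)$, $0<m<1$, in bounded domains and in $\Rn$. Carrillo, G\'omez-Castro and V\'azquez showed that certain radial solutions lying above the singular steady state converge to the minimiser of the free energy, which contains a Dirac delta. We treat all non-negative integrable data, with no symmetry. For a Morse potential, every solution converges to an explicit steady state plus Dirac deltas at the local minima of $V$. The deltas can appear if and only if $m<\frac{n-2}{n}$. In that range they appear for bounded data of arbitrarily small mass, so the limit need not be the minimiser. We find the exact exponential rate of concentration, which is a non-linear function of the Hessian of $V$. We also prove convergence for a large class of degenerate potentials, and show that it fails for some smooth potentials.
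\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 35K55, 35K67, 35B40, 35B44, 35Q84.

\noindent{\bf Keywords:} Fast diffusion, aggregation, Dirac delta formation, blow-up in infinite time, non-radial solutions.

\section{Introduction}

When a confining drift competes with fast diffusion, part of the mass may collapse to a point as $t\to\infty$. We study this phenomenon for the problem
\begin{equation}\label{P}\tag{P}
\begin{dcases}
\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla V)&\text{in }(0,\infty)\times\Omega,\\
(\nabla\rho^m+\rho\nabla V)\cdot\nu=0&\text{on }(0,\infty)\times\partial\Omega,
\end{dcases}
\end{equation}
where $0<m<1$ and the initial datum $\rho_0\in L^1_+(\Omega)$ has mass $\mm>0$. Formally, \eqref{P} is the Wasserstein gradient flow of $\mathcal F[\rho]=\int_\Omega(\frac{1}{m-1}\rho^m+V\rho)$. We normalise $\min V=0$ and write
\[
\rho_w=\big(\tfrac{1-m}{m}\,w\big)^{-\frac1{1-m}},\qquad a_h=\int_\Omega\rho_{V+h}\quad(h\ge0).
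\]
The functions $\rho_{V+h}$ are steady states, and the largest mass that they can carry is $a_0\in(0,\infty]$.

Carrillo, G\'omez-Castro and V\'azquez \cite[Theorem 1.1]{CGV} considered a ball, a radially increasing $V$ with $\rho_V\in L^{1+\ee}$, and radial data $\rho_0\ge\rho_V$ that are bounded near the boundary. They proved that at least the mass $\mm-a_0$ concentrates at the origin. Under an additional upper bound on the mass function of $\rho_0$, they proved convergence to $\rho_V+(\mm-a_0)\delta_0$, which minimises the relaxation of $\mathcal F$. They also gave a version in $\Rn$, and listed the non-radial asymptotics as an open problem \cite[Section 8]{CGV}. Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG} later allowed general bounded radial data and an interaction term. They obtained convergence along subsequences to states of the form $\widehat\rho+\alpha\delta_0$, and examples with $\alpha>0$. Both works identify the limit through the equation for the mass function, which requires radial symmetry.

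Data lying between two bounded steady states do not concentrate, see \cite{DS,BBDGV,CL}. A one-dimensional model with a bounded diffusion function and singular equilibria is studied in \cite{FLST}. The role of the exponent $\frac{n-2}n$, below which fast diffusion does not spread a Dirac delta, goes back to \cite{BF}.

\paragraph{Assumptions.} Throughout the paper $V\in W^{2,\infty}_{loc}(\Om)$, $\min_\Om V=0$, and one of the following holds:
\begin{equation}\label{H}\tag{H}
\begin{aligned}
&\Omega\subset\Rn\text{ is bounded, smooth and connected, and }\nabla V\cdot\nu\ge0\text{ on }\partial\Omega;\\
&\Omega=\Rn,\quad V(x)\to\infty\text{ as }|x|\to\infty,\quad\text{and }\rho_{V+1}\in L^1(\Rn).
\end{aligned}
\end{equation}
Then $h\mapsto a_h$ is a decreasing homeomorphism of $[0,\infty)$ onto $(0,a_0]$. The critical set $\Cr=\{x\in\Om:\nabla V(x)=0\}$ contains the zeros of $V$. By a solution we mean an orbit of the mass-preserving $L^1$-contraction semigroup constructed in Section \ref{sec:semigroup}. In the setting of \cite[Theorem 1.1]{CGV} it is the semigroup used there. Measures converge narrowly, that is, against $C_b(\Om)$. In a bounded domain this is the same as convergence in the $1$-Wasserstein distance. A \emph{limit point} of a solution is a limit of $\rho(t_k)$ with $t_k\to\infty$.

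\paragraph{Statement of the results.}

\begin{theorem}[Asymptotics for arbitrary data]\label{thm:main}
For every $\rho_0\in L^1_+(\Omega)$ of mass $\mm>0$ there is a unique $h\ge0$ such that $\rho(t)\to\rho_{V+h}$ locally in measure as $t\to\infty$. Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item $\int_\Omega\min\{\rho_0,\rho_V\}\le a_h\le\mm$, and $\rho_0\mapsto a_h$ is $1$-Lipschitz in $L^1$. In particular, $h=0$ if $\rho_0\ge\rho_V$.
\item The orbit is tight, $(\rho_{V+h}-\rho(t))_+\to0$ in $L^1(\Omega)$, and $\rho(t)\to\rho_{V+h}$ in $L^1(\Omega\setminus U)$ for every open $U\supset\Cr$.
\item If $V$ has only one zero and $\Cr$ is totally disconnected (for example, countable), then $\rho(t)$ converges narrowly.
\item If $\Cr=\{0\}$, or if $V$ is radial and $\Omega$ is $B_R$ or $\Rn$, then
\begin{equation}\label{eq:muh}
\rho(t)\longrightarrow\mu_h\coloneqq\rho_{V+h}+(\mm-a_h)\delta_0 .
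\end{equation}
\end{enumerate}
\end{theorem}

By (i) and (iv), the convergence in \cite[Theorem 1.1]{CGV} holds for every integrable $\rho_0\ge\rho_V$. The symmetry of $\rho_0$, its boundedness near $\partial B_R$, the bound on its mass function and the condition $\rho_V\in L^{1+\ee}$ are not needed.

When $V$ is radially increasing, the minimiser of the relaxed energy in a ball is the $\mu_h$ with the smallest $h$ such that $a_h\le\mm$ \cite[Section 6]{CGV}. It is natural to expect that it attracts all solutions, so that concentration happens exactly when $\mm>a_0$. This is false.

\begin{theorem}[Every splitting of the mass occurs]\label{thm:split}
In the setting of Theorem \ref{thm:main}(iv), assume that $0\in\Omega$ and that
\begin{equation}\label{eq:well}
x\cdot\nabla V(x)\ge c|x|^\lambda\quad\text{near }0,\qquad\text{where }c>0\text{ and }2\le\lambda<n(1-m).
\end{equation}
Then, for each $\mm>0$, the limits of the solutions of mass $\mm$ are exactly the measures $\mu_h$ with $h\ge0$ and $a_h\le\mm$. Those with $h>0$ are reached from bounded data.
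\end{theorem}

Thus there is no critical mass for concentration. By Theorem \ref{thm:main}(i), the data whose limit has both $h>0$ and a Dirac delta form an open subset of $L^1_+$.

We call $V$ a \emph{Morse potential} if $\Cr$ is a finite subset of $\Omega$, $V$ is $C^2$ near $\Cr$, and $D^2V$ is invertible on $\Cr$.

\begin{theorem}[Morse potentials]\label{thm:morse}
Let $V$ be a Morse potential with local minima $x_1,\dots,x_N$. Then every solution of positive mass converges to a measure
\begin{equation}\label{eq:multi}
\rho_{V+h}+\sum_{i=1}^N\alpha_i\delta_{x_i},\qquad h\ge0,\quad\alpha_i\ge0 .
\end{equation}
If $m\ge\frac{n-2}n$, then all the $\alpha_i$ vanish and the convergence holds in $L^1$. If $m<\frac{n-2}n$, then every choice of $h,\alpha_1,\dots,\alpha_N>0$ is reached from a bounded datum.
\end{theorem}

The assertion for $m\ge\frac{n-2}n$ needs only \eqref{H} (Proposition \ref{prop:good}). For smaller $m$, convergence can fail under \eqref{H} alone. Proposition \ref{prop:nolimit} gives a smooth $V$ with only one zero, and a solution with no limit.

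Our last result gives the speed at which a delta forms.

\begin{theorem}[Exact exponential rate]\label{thm:rate}
Let $m<\frac{n-2}n$. Let $x_*\in\Omega$ be a critical point near which $V$ is $C^2$, and let $D^2V(x_*)$ have eigenvalues $0<\lambda_1\le\dots\le\lambda_n$. Define
\begin{equation}\label{eq:Gamma}
\Gamma=\min\Big\{\frac{2(\lambda_1+\dots+\lambda_{n-k})}{2-k(1-m)}\ :\ k\in\mathbb Z,\ 0\le k<\frac2{1-m}\Big\}.
\end{equation}
For any $\rho_0\in L^1_+(\Omega)$, all limit points give the same mass $\alpha$ to $x_*$, and for small $r>0$
\begin{equation}\label{eq:rate}
\lim_{t\to\infty}\int_{B_r(x_*)}\big(\rho(t)-e^{\gamma t}\big)_+=
\begin{cases}\alpha&\text{if }0<\gamma<\Gamma,\\0&\text{if }\gamma>\Gamma.\end{cases}
\end{equation}
Assume in addition that $\Cr=\{x_*\}$, that $\alpha>0$, and that $\rho_0$ is bounded, with $\rho_0\le\rho_V$ outside a compact set if $\Omega=\Rn$. Then
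\begin{equation}\label{eq:rateinf}
\lim_{t\to\infty}\frac1t\log\|\rho(t)\|_{L^\infty}=\Gamma .
\end{equation}
\end{theorem}

\paragraph{The picture in model cases.} Let $V$ be radial and equal to $c|x|^\lambda$ near $0$, with $\lambda\geq2$. Then \eqref{eq:well} reads $m<\frac{n-\lambda}n$, which is the whole range where $\rho_V$ is integrable near $0$. If $\lambda=2$, then $\Gamma=\Delta V(0)$, the rate of pure transport.

Without symmetry, diffusion can lower the rate. We will see that $\Gamma$ is the positive root of
\[
\Gamma=\sum_{j=1}^n\min\big\{\lambda_j,\tfrac{1-m}2\Gamma\big\}.
\]
Heuristically, the drift compresses the $j$-th direction to the width $e^{-\lambda_jt}$, but a peak of height $e^{\Gamma t}$ cannot be thinner than its diffusion length $e^{-(1-m)\Gamma t/2}$. For example, for $n=3$, $m=\frac14$ and eigenvalues $(1,1,\lambda_3)$ we get $\Gamma=\min\{2+\lambda_3,\frac{16}5\}$.

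\paragraph{Structure of the paper.} Section \ref{sec:semigroup} constructs the solutions. Section \ref{sec:conv} proves Theorem \ref{thm:main}. Its main tool, Lemma \ref{lem:key}, replaces the mass function: it bounds the mass at high density away from $\Cr$ by the dissipation. Section \ref{sec:conc} contains the proof of Theorem \ref{thm:split} and the solution with no limit. Section \ref{sec:rate} proves matching upper and lower bounds near a critical point. They give the rate at a minimum and exclude concentration at a saddle, which yields Theorems \ref{thm:morse} and \ref{thm:rate}. Section \ref{sec:final} lists what remains open. The appendix builds the auxiliary functions used in Section \ref{sec:rate}.

\section{The semigroup of solutions}\label{sec:semigroup}

Given a positive density, we write $\rho=\rho_w$ and $p=w-V$. Then $\nabla\rho^m=-\rho\nabla w$, so
\begin{equation}\label{eq:flux}
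\nabla\rho^m+\rho\nabla V=-\rho\nabla p ,
\end{equation}
and \eqref{P} becomes $\rho_t=-\nabla\cdot(\rho\nabla p)$, or equivalently
\begin{equation}\label{eq:p}
p_t=(1-m)(V+p)\Delta p-\nabla(V+p)\cdot\nabla p,\qquad\partial_\nu p=0\text{ on }\partial\Omega .
\end{equation}

\begin{definition}
We say that $\rho=\rho_{V+p}$ is a \emph{regular solution} if $p\in C^{1,2}([0,\infty)\times\Om)$ is a bounded solution of \eqref{eq:p} with $V+p>0$. Its dissipation is $D(t)=\int_\Omega\rho|\nabla p|^2$.
\end{definition}

For a regular solution we fix $L\ge1$ with $|p|\le L$. Then
\begin{equation}\label{eq:bounds}
\rho\ge\rho_{V+L}\quad\text{in }\Om,\qquad\rho\le\rho_{V-L}\le C\rho_{V+1}\quad\text{in }\{V\ge L+1\}.
\end{equation}
So the orbit is tight, and on compact sets $\rho$ is bounded below uniformly in time.

Let $\mathcal R$ be the set of data $\rho_{V+p_0}$ such that $p_0\in C^\infty(\Om)$, $V+p_0>0$, and either $\partial_\nu p_0=0$ (bounded case) or $p_0$ is constant outside a compact set (whole space). This set is dense in $L^1_+$. Indeed, if $0\le f\in C_c(\Omega)$, then $f+\rho_{V+k}=\rho_{V+p_0}$ with $p_0-k\in C_c(\Omega)$. It suffices to mollify $p_0$ and take $k$ large.

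Let $U$ be relatively open in $\Om$. A positive, locally Lipschitz function $\bar\rho(t,x)$ is a \emph{supersolution} in $U$ if, for a.e.\ $t$, we have $\int\bar\rho_t\varphi+(\nabla\bar\rho^m+\bar\rho\nabla V)\cdot\nabla\varphi\ge0$ for all Lipschitz $\varphi\ge0$ with compact support in $U$. We use the usual Kato inequality in the following form.

\begin{lemma}\label{lem:kato}
Let $\rho=\rho_{V+p}$, where $p$ is a classical solution of \eqref{eq:p} with $V+p>0$. Let $\bar\rho$ be a supersolution in $U$, and let $\chi\ge0$ be smooth with compact support in $U$. Then
\[
\ddt\int\chi(\rho-\bar\rho)_+\le-\int_{\{\rho>\bar\rho\}}\big(\nabla(\rho^m-\bar\rho^m)+(\rho-\bar\rho)\nabla V\big)\cdot\nabla\chi .
\]
\end{lemma}

\begin{proof}
Put $u=\rho^m-\bar\rho^m$ and test the difference of the two formulations with $\chi\min\{u_+/\tau,1\}$. The term containing $|\nabla u|^2$ has the good sign. Since $|\rho-\bar\rho|\le C|u|$ locally, the drift term containing $1/\tau$ is at most $C\int_{\{0<u<\tau\}}\chi|\nabla u|$. Now let $\tau\to0$.
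\end{proof}

\begin{proposition}[Regular solutions]\label{prop:reg}
Each $\rho_0\in\mathcal R$ is the initial datum of a regular solution. Regular solutions conserve mass and satisfy $\int_0^\infty D<\infty$. For any two of them, $\int(\rho-\tilde\rho)_+$ is non-increasing in time.
\end{proposition}

\begin{proof}
\textbf{Step 1. Existence.} Let $\Omega$ be bounded. The coefficients of \eqref{eq:p} are Lipschitz in $x$, and the growth in $\nabla p$ is quadratic. By the classical theory \cite[Chapter V]{LSU}, \cite{Lieberman}, there is a classical solution, and it continues as long as $V+p$ stays between two positive constants. The maximum principle gives $|p|\le L\coloneqq1+\|p_0\|_\infty$. Since $\nabla V\cdot\nu\ge0$, the function $Ce^{t\|\Delta V\|_\infty}$ is a supersolution, so it bounds $\rho$ for large $C$. Hence the solution is global.

If $\Omega=\Rn$, we solve in large balls. The bounds $|p|\le L$ and \eqref{eq:bounds} still hold. Apply Lemma \ref{lem:kato} in $U=\{V<L+2\}$, with $\chi=1$ on $\{V\le L+1\}$. It gives $\rho\le Ce^{t\|\Delta V\|_{L^\infty(U)}}$ with $C$ independent of the ball. Local parabolic estimates allow us to pass to the limit along a subsequence.

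\textbf{Step 2. Dissipation.} Let $E(x,s)=\int_{\rho_{V+L}(x)}^s(L+V(x)-\frac m{1-m}\tau^{m-1})\,\mathrm d\tau$. Then $\partial_sE(x,\rho)=L-p$ and $0\le E(x,\rho)\le2L\rho$. For $\chi\in C_c^\infty(\Rn)$,
\[
\ddt\int\chi^2E(x,\rho)=\int\rho\nabla p\cdot\nabla\big(\chi^2(L-p)\big)\le-\frac12\int\chi^2\rho|\nabla p|^2+8L^2\int\rho|\nabla\chi|^2 .
\]
Letting $\chi\nearrow1$ with $\|\nabla\chi\|_\infty\to0$ and using \eqref{eq:bounds}, we get $\int_0^\infty D\le4L\int\rho_0$. In particular, the flux \eqref{eq:flux} is in $L^1((0,T)\times\Omega)$. We can therefore remove the cut-off both in the equation and in Lemma \ref{lem:kato}.
\end{proof}

By density, the solution map extends uniquely to a semigroup of contractions on $L^1_+(\Omega)$ that preserves mass and order. In a ball with $\nabla V\cdot\nu=0$, regular solutions belong to the uniqueness class of \cite[Section 3]{CGV}, namely $H^1$ solutions that are bounded below. So the two semigroups agree.

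The distributional formulation of \eqref{P} passes to the limit. Let $\varphi(t,x)$ be smooth, supported in a fixed compact subset of $\Omega$, and such that $\varphi_t\ge\nabla V\cdot\nabla\varphi$. By H\"older's inequality, every solution satisfies
\begin{equation}\label{eq:test}
\int\rho(t)\varphi(t)\ge\int\rho(s)\varphi(s)-\mm^m\int_s^t|\supp\varphi(\tau)|^{1-m}\|\Delta\varphi(\tau)\|_\infty\,\mathrm d\tau .
\end{equation}
This is a version of the local mass estimate of Herrero and Pierre \cite{HP} with a moving cut-off.

\section{Long-time behaviour of general solutions}\label{sec:conv}

Constants may depend on the solution, but never on time.

\begin{lemma}[High density away from $\Cr$]\label{lem:key}
Let $\rho$ be a regular solution, let $K\subset\Om\setminus\Cr$ be compact, and let $\delta>0$. Then
\begin{equation}\label{eq:key}
\int_{K\cap\{p<-\delta\}}\rho(t)\le CD(t).
\end{equation}
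Moreover, for all Borel sets $A\subset K$,
\begin{equation}\label{eq:key2}
\int_A\rho(t)\le C\big(D(t)+|A|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=(-p-\delta/2)_+\le L$. Choose $\chi\in C^1_c(\Rn)$ with $0\le\chi\le1$, $\chi=1$ on $K$, $\supp\chi\cap\Cr=\emptyset$ and $|\nabla\chi|\le C\chi^m$. The power $\frac1{1-m}$ of a smooth cut-off will do. Multiply \eqref{eq:flux} by $\chi f^2\nabla V$ and integrate by parts. The boundary term has the good sign by \eqref{H}, so
\begin{align*}
\int\chi f^2\rho|\nabla V|^2&\le\int\rho^m\,\nabla\cdot(\chi f^2\nabla V)-\int\chi f^2\rho\nabla p\cdot\nabla V\\
&\le C\int f^2(\chi\rho)^m+C\int\chi f\rho|\nabla p| .
\end{align*}
Here we used that $\rho^m\le C\rho$ on $\supp\chi$, by \eqref{eq:bounds}. Since $|\nabla V|$ is bounded below on $\supp\chi$, Young's inequality gives
\[
\int\chi f^2\rho\le C\int_{\Omega'}f^2+CD(t),
\]
where $\Omega'$ is $\Omega$ in the bounded case and a large ball otherwise.

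Since $p>-V$, the function $f$ vanishes on the fixed non-empty open set $\{V<\delta/2\}$. Poincar\'e's inequality and \eqref{eq:bounds} give $\int_{\Omega'}f^2\le C\int_{\Omega'}|\nabla p|^2\le CD(t)$. This proves \eqref{eq:key}. For \eqref{eq:key2}, take $\delta=\frac12\min_KV>0$ and note that $V+p\ge\delta$ on $K\cap\{p\ge-\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1 to 5 we assume $\rho_0\in\mathcal R$. Call $t_k\to\infty$ a \emph{good sequence} if $D(t_k)\to0$. Since $D$ is integrable, for any $\tau_k\to\infty$ there is a good sequence with $t_k\in[\tau_k,\tau_k+1]$.

\textbf{Step 1. The constant $h$.} Along a good sequence, $\nabla p(t_k)\to0$ in $L^2_{loc}(\Om)$. So a subsequence of $p(t_k)$ converges a.e.\ to a constant $h$. We have $h\ge0$ because $V+p>0$, and $a_h\le\mm$ by Fatou's lemma. For each $l>0$, the function
\[
t\mapsto\int\min\{\rho(t),\rho_{V+l}\}=\mm-\int(\rho(t)-\rho_{V+l})_+
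\]
is non-decreasing. (Using the distance to the steady states in this way goes back to \cite{OR}.) By dominated convergence along the subsequence, its limit is $a_{\max\{h,l\}}$. Hence $h$ does not depend on the sequence. Letting $l\searrow0$ gives $\int\min\{\rho_0,\rho_V\}\le a_h$. Letting $l\searrow h$ gives $(\rho_{V+h}-\rho(t))_+\to0$ in $L^1$.

\textbf{Step 2. From good times to all times.} For $\chi\in C_c^\infty(\Rn)$ we have
\begin{equation}\label{eq:slow}
\ddt\int\chi\rho=\int\rho\nabla p\cdot\nabla\chi,\qquad\ddt\int\chi\rho^m=(1-m)\int\rho\nabla p\cdot\nabla\big(\chi(V+p)\big).
\end{equation}
Both derivatives are bounded by $C(D+\sqrt D)$, whose integral over $[\tau,\tau+1]$ tends to $0$ as $\tau\to\infty$. Along good sequences, $\rho^m\to\rho_{V+h}^m$ in $L^1_{loc}(\Om)$ by Vitali's theorem. Hence $\int\chi\rho(t)^m\to\int\chi\rho_{V+h}^m$ as $t\to\infty$. Also $(\rho_{V+h}^m-\rho^m)_+\le(\rho_{V+h}-\rho)_+^m\to0$ in $L^1_{loc}(\Om)$. Therefore $\rho(t)^m\to\rho_{V+h}^m$ in $L^1_{loc}(\Om)$, which gives the convergence in measure.

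\textbf{Step 3. Location of the singular part.} By Step 1, each limit point has the form $\rho_{V+h}+\sigma$, where $\sigma\ge0$ has mass $\mm-a_h$. By \eqref{eq:slow}, it is attained along a good sequence. By \eqref{eq:key2}, this sequence is equi-integrable on compact subsets of $\Om\setminus\Cr$. Thus $\supp\sigma\subset\Cr$. The measures $\sigma$ are the limit points of the tight family $(\rho(t)-\rho_{V+h})_+$, so (ii) follows. This also proves (iv) when $\Cr=\{0\}$.

\textbf{Step 4. Uniqueness of the singular part.} Let $A$ be a compact, relatively open subset of $\Cr$ with $V\ge2\delta>0$ on $A$. We claim that $\sigma(A)$ is the same for all limit points. Take $\chi\in C_c^\infty(\Rn)$ equal to $1$ near $A$ and to $0$ near $\Cr\setminus A$, and put $K=\Om\cap\supp\nabla\chi$. Take a smooth $g$ equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. Define
\[
G(x,s)=\int_0^sg\big(V(x)-\tfrac m{1-m}\tau^{m-1}\big)\,\mathrm d\tau,\qquad I(t)=\int\chi\,G(x,\rho(t)).
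\]
Then
\[
I'(t)=-\int\chi g'(-p)\rho|\nabla p|^2+\int g(-p)\rho\nabla p\cdot\nabla\chi .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:key}, $|I'|\le CD$. So $I(t)$ has a limit.

Next, $|G(x,s)-g(V(x))s|\le Cs^m$ and $G(x,\rho_{V+h})=0$. By Vitali's theorem, $G(\cdot,\rho(t))-g(V)\rho(t)\to-g(V)\rho_{V+h}$ in $L^1_{loc}(\Om)$. Hence $\lim I=\int\chi g(V)\,\mathrm d\sigma=\sigma(A)$, and the claim follows.

If $\Cr$ is totally disconnected, such sets $A$ form a basis of the topology of $\Cr\cap\{V>0\}$ that is closed under finite intersections. So they determine $\sigma$ on $\{V>0\}$. If $V$ has only one zero, the total mass determines the rest. This proves (iii).

\textbf{Step 5. Radial potentials.} Choose a radial $\tilde\rho_0\in\mathcal R$ with $\tilde\rho_0\ge\rho_0$. Its solution $\tilde\rho=\rho_{V+\tilde p}$ is radial and lies above $\rho$. Any limit point of $\rho$ is attained along a sequence that is good for both solutions. Along it, $\nabla\tilde\rho^m=-\tilde\rho\nabla V-\tilde\rho\nabla\tilde p$ and $\tilde\rho^m$ are bounded in $L^1_{loc}(\Om)$. By the one-dimensional Sobolev embedding, $\tilde\rho(t_k)$ is bounded on compact subsets of $\Om\setminus\{0\}$. So is $\rho(t_k)$. Thus $\supp\sigma\subset\{0\}$, which completes the proof of (iv).

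\textbf{Step 6. General data.} For two data in $\mathcal R$, Fatou's lemma and the contraction give
\[
|a_h-a_{\tilde h}|=\|\rho_{V+h}-\rho_{V+\tilde h}\|_{L^1}\le\|\rho_0-\tilde\rho_0\|_{L^1}.
\]
If $\mathcal R\ni\rho_0^k\to\rho_0$, then $a_{h_k}$ converges to a number between $\int\min\{\rho_0,\rho_V\}>0$ and $\min\{\mm,a_0\}$. This number is $a_h$ for a unique $h\ge0$. Then $\rho_{V+h_k}\to\rho_{V+h}$ in $L^1$, and $\rho^k(t)\to\rho(t)$ in $L^1$ uniformly in $t$. All the assertions pass to the limit.
\end{proof}

We now exclude concentration when $m\ge\frac{n-2}n$, including the critical exponent. The proof adapts Talenti's level-set computation \cite{Talenti}.

\begin{proposition}[No concentration if $m\ge\frac{n-2}n$]\label{prop:good}
If $m\ge\frac{n-2}n$, then every solution of mass $\mm>0$ has $a_h=\mm$, and $\rho(t)\to\rho_{V+h}$ in $L^1(\Omega)$.
\end{proposition}

\begin{proof}
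By Theorem \ref{thm:main}, it suffices to show that regular solutions are equi-integrable. Let $k_0=\max\{1,\|\rho_0\|_\infty,2\mm/|\Omega|\}$. The sets $\{\rho(t)>1\}$ lie in a fixed compact set, on which $|\Delta V|\le C_V$. We claim that, for small $\ee\in(0,1)$,
\[
e(t,k)\coloneqq\int(\rho(t)-k)_+<\bar e(k)\coloneqq2\mm(k_0/k)^\ee\qquad\text{for all }t\ge0,\ k\ge k_0 .
\]
Suppose not. Since $\rho$ is bounded on bounded time intervals, there is a first time $t>0$ at which equality holds for some $k$, and $k>k_0$. Let $v(s)=|\{\rho(t)>s\}|$. The convex function $e(t,\cdot)$ is touched from above by $\bar e$ at $k$. Hence $|\{\rho(t)=k\}|=0$ and
\begin{equation}\label{eq:touch}
0<kv(k)=\ee\bar e(k)\le2\ee\mm,\qquad\liminf_{\tau\searrow0}\frac{v(k)-v(k+\tau)}\tau\le\bar e''(k)\le\frac{2v(k)}k .
\end{equation}
Also $\int_{\{\rho>k\}}\rho_t=\partial_te(t,k)\ge0$.

Test the equation with $\psi(\rho)=\min\{(\rho-k)_+/\tau,1\}$. With $J(s)=\int_0^ss'\psi'(s')\,\mathrm ds'$, the drift term is $-\int\nabla J(\rho)\cdot\nabla V\le\int J(\rho)\Delta V$. So
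\[
\int\psi(\rho)\rho_t\le-\frac{m(k+\tau)^{m-1}}\tau\int_{\{k<\rho<k+\tau\}}|\nabla\rho|^2+C_V(k+\tau)v(k).
\]
Since $v(k)\le|\Omega|/2$, the coarea formula and the (relative) isoperimetric inequality give $\int_{\{k<\rho<k+\tau\}}|\nabla\rho|\ge c\tau v(k+\tau)^{1-1/n}$. Apply the Cauchy--Schwarz inequality and let $\tau\to0$ along a sequence realising the lower limit in \eqref{eq:touch}. We obtain $0\le-c'k^mv(k)^{1-2/n}+C_Vkv(k)$, where $c'=c'(m,\Omega)>0$. Since $1-m\le\frac2n$ and $k\ge1$,
\[
c'\le C_V\big(kv(k)\big)^{2/n}\le C_V(2\ee\mm)^{2/n}.
\]
This is false for small $\ee$.
\end{proof}

\section{Concentrating solutions with prescribed limit}\label{sec:conc}

\begin{lemma}[Trapping]\label{lem:trap}
Assume \eqref{eq:well} at $0\in\Omega$. There is $C=C(n,m,\lambda,c)$ such that, for all small $\ell>0$, all $s\ge0$ and every limit point $\mu$ of a solution,
\begin{equation}\label{eq:trap}
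\mu(\{0\})\ge\int_{B_\ell}\rho(s)-C\mm^m\ell^{\,n(1-m)-\lambda}.
\end{equation}
In particular, $\mu(\{0\})$ is the same for all limit points.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $R'=-cR^{\lambda-1}$ with $R(s)=\ell$, and put $\varphi=\psi(|x|/R(t))$. Then
\[
\varphi_t-\nabla V\cdot\nabla\varphi=\frac{|\psi'|}{R}\Big(\frac{x\cdot\nabla V}{|x|}-c|x|R^{\lambda-2}\Big)\ge0,
\]
because $|x|\ge R$ wherever $\psi'\ne0$. The loss in \eqref{eq:test} is at most
\[
C\mm^m\int_s^\infty R^{n(1-m)-2}\,\mathrm dt=\frac{C\mm^m}{c}\int_0^\ell R^{n(1-m)-\lambda-1}\,\mathrm dR .
\]
Since $R(t)\to0$, we get \eqref{eq:trap}. If $\rho(s_k)\to\mu'$ is another limit point, take $s=s_k$, let $k\to\infty$ and then $\ell\to0$. This gives $\mu(\{0\})\ge\mu'(\{0\})$.
\end{proof}

\begin{proposition}[Prescribing the masses]\label{prop:brouwer}
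Let $x_1,\dots,x_N\in\Omega$ be distinct points at which \eqref{eq:well} holds after translation. Assume that all solutions of positive mass converge to measures of the form \eqref{eq:multi}. Then each such measure with $h,\alpha_1,\dots,\alpha_N>0$ is the limit of a solution with bounded datum.
\end{proposition}

\begin{proof}
Let $\mm=a_h+\sum\alpha_i$ and $Q=\prod_i[\alpha_i-\ee,\alpha_i+\ee]$. For small $\ee$, each $b\in Q$ has positive entries, and there is a unique $l(b)>0$ with $a_{l(b)}=\mm-\sum b_i$. Let $f_i$ be a smooth probability density supported in $B_\ell(x_i)$, and take the datum
\[
\rho_0^b=\rho_{V+l(b)}+\sum_ib_if_i .
\]
Let $T_i(b)$ be the mass of its limit at $x_i$. By the contraction, $T$ is continuous. By Theorem \ref{thm:main}(i), the regular part of the limit has mass at least $a_{l(b)}$, so $\sum T_i(b)\le\sum b_i$. By \eqref{eq:trap} with $s=0$, we have $T_i(b)\ge b_i-\ee/N$ on $Q$ if $\ell$ is small. Hence $|T_i(b)-b_i|\le\ee$ for all $i$. The map $b\mapsto\alpha+b-T(b)$ sends $Q$ to itself. By Brouwer's theorem it has a fixed point, and there $T(b)=\alpha$.
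\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
All limits have the stated form by Theorem \ref{thm:main}. If $h>0$ and $a_h<\mm$, apply Proposition \ref{prop:brouwer} with $N=1$. If $h>0$ and $a_h=\mm$, take $\rho_0=\rho_{V+h}$. If $h=0$, take any $\rho_0\ge\rho_V$ of mass $\mm$.
\end{proof}

Trapped mass can also follow a trajectory of $-\nabla V$ that has no limit. We use a variant of the spiral example of Palis and de Melo \cite{PdM}.

\begin{proposition}[A solution with no limit]\label{prop:nolimit}
Let $(n-2)(1-m)>2$. There are $V\in C^\infty(\Rn)$, satisfying \eqref{H} and with only one zero, and $0\le\rho_0\in C_c^\infty(\Rn)$ such that $\rho(t)$ does not converge narrowly.
\end{proposition}

\begin{proof}
\textbf{Step 1. A planar flow.} In polar coordinates $(R,\vartheta)$ on $\mathbb R^2$, put $s=1/(R-1)$ and $\phi=s-\vartheta$. Let $W=e^{-s}(\frac75-\cos\phi)$ for $R>1$, and $W=0$ for $R\le1$. Then $W\ge0$ is smooth with bounded derivatives. For $R>1$, the flow $\Phi_t$ of $-\nabla W$ is given by
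\[
\dot s=s^4e^{-s}\big(\tfrac75-\cos\phi-\sin\phi\big),\qquad\dot\vartheta=R^{-2}e^{-s}\sin\phi .
\]
The bracket vanishes at $\phi_0=\arcsin\frac35$, with derivative $-\frac15$. Lift $\vartheta$ to $\mathbb R$. For small $\ee$ and large $\vartheta_0$, the strip $\{|\phi-\phi_0|<\ee,\ \vartheta>\vartheta_0\}$ is forward invariant and lies in $\{1<R<2\}$. In it, $\ddt e^\vartheta=R^{-2}e^{-\phi}\sin\phi$ differs from $c_0=e^{-\phi_0}\sin\phi_0$ by at most $c_0/20$. Fix a small disc $B$ in the strip. For large $t$ we have $|\vartheta-\log(c_0t)|\le\frac1{10}$ on $\Phi_t(B)$. So $\Phi_t(B)$ lies in $\{y_1\ge\frac12\}$ at arbitrarily large times, and in $\{y_1\le-\frac12\}$ at arbitrarily large times.

\textbf{Step 2. Transversal trapping.} Write $x=(y,z)\in\mathbb R^2\times\mathbb R^{n-2}$. Let $\psi_1(y)$ and $\psi_2(z)$ be smooth cut-offs with values in $[0,1]$, supported in $B$ and in the unit ball respectively, each equal to $1$ on some open set. For large $\beta$ we have $|\Delta(\psi_1\circ\Phi_{-t})|\le Ce^{2\beta t}$. Set $V=1+W(y)+\frac\beta2|z|^2$ in $B_3$. Extend it smoothly so that it has only one zero and satisfies \eqref{H}.

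For $\ell\le1$, the function $\varphi=\psi_1(\Phi_{-t}y)\,\psi_2(e^{\beta t}z/\ell)$ is supported in $B_3$ and solves $\varphi_t=\nabla V\cdot\nabla\varphi$. Moreover,
\[
|\supp\varphi|^{1-m}\|\Delta\varphi\|_\infty\le C(\ell e^{-\beta t})^{(n-2)(1-m)-2}.
\]
Take $\ell$ small, and a smooth probability density $\rho_0$ supported in $\{\varphi(0)=1\}$. By \eqref{eq:test}, at every time $\rho(t)$ has mass at least $\frac34$ in $\{y\in\Phi_t(B)\}$. By Step 1 it cannot converge.
\end{proof}

\section{The rate of concentration}\label{sec:rate}

In this section $0\in\Omega$ is an isolated critical point, $V$ is $C^2$ near $0$, and $D^2V(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. The eigenvalues $\lambda_1\le\dots\le\lambda_n$ may have any sign. We fix $r$ with $\overline{B_r}\subset\Omega$ and $\overline{B_r}\cap\Cr=\{0\}$. For $\gamma\ge0$ we set
\[
\Lambda(\gamma)=\sum_{j}\min\big\{\lambda_j,\tfrac{1-m}2\gamma\big\},\qquad\Lambda^+(\gamma)=\sum_{\lambda_j>0}\min\big\{\lambda_j,\tfrac{1-m}2\gamma\big\}.
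\]
By Theorem \ref{thm:main}(ii), the largest mass that a limit point gives to $0$ is
\[
\alpha^*=\limsup_{t\to\infty}\int_{B_r}(\rho(t)-\rho_{V+h}),
\]
and $\alpha^*$ is a Lipschitz function of $\rho_0\in L^1$. So it suffices to prove the two propositions below for regular solutions.

If $V$ were quadratic, we could build barriers and test functions from the monomials $x_j^2$. In general the peak is exponentially thinner in some directions than in others, and the error in Taylor's formula cannot be neglected. The next lemma, proved in Appendix \ref{app}, provides substitutes.

\begin{lemma}[Adapted functions]\label{lem:adapted}
Let $\eta>0$. For all sufficiently small $\delta>0$ there are non-negative Lipschitz functions $\phi_j$ and $d_j$ on $B_\delta$, $1\le j\le n$, with the following properties. First-order inequalities hold a.e., and second-order ones hold in distributions.
\begin{enumerate}[label=\rm(\alph*)]
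\item $2\phi_j\le x_j^2+\eta|x|^2$, \ $\Delta\phi_j\ge1-\eta$ \ and \ $\nabla V\cdot\nabla\phi_j\ge2(\lambda_j-\eta)\phi_j$.
\item $\big|\sum_jq_j\nabla\phi_j\big|^2\le2(1+\eta)\sum_jq_j^2\phi_j$ for all $q\in\Rn$.
\item $d_j(0)=0$, \ $|\nabla d_j|\le1$, \ $\Delta(d_j^2)\le2n$ \ and \ $\nabla V\cdot\nabla(d_j^2)\ge2(\lambda_j-\eta)d_j^2$.
\item $|\{x\in B_\delta:d_j(x)<R_j\text{ for all }j\in J\}|\le4^n\prod_{j\in J}R_j$ for all $J\subset\{1,\dots,n\}$ and $R_j>0$.
\end{enumerate}
\end{lemma}

Once $\delta<r$ is chosen, $\chi\in C_c^\infty(B_\delta)$ denotes a cut-off with $0\le\chi\le1$ and $\chi=1$ on $B_{\delta/2}$, and $K=\supp\nabla\chi$.

\subsection{The upper bound}

Our barrier is modelled on the explicit solutions of the drift-free equation whose pressure is quadratic in space; see \cite{DM} and the references there.

\begin{proposition}\label{prop:upper}
Assume that $V(0)>0$ or $\lambda_1>0$. Let $\gamma\ge0$ be such that $\Lambda(\gamma')<\gamma'$ for all $\gamma'\ge\gamma$. Then
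\[
\lim_{k\to\infty}\limsup_{t\to\infty}\int_{B_r}\big(\rho(t)-ke^{\gamma t}\big)_+=0 .
\]
\end{proposition}

\begin{proof}
Let $\theta_*=\frac{1-m}2\gamma$. Since $\Lambda$ is continuous and bounded, there is $\ee>0$ such that
\begin{equation}\label{eq:gap}
(1-m)\Big(\sum_j\min\{\lambda_j,\theta\}+(3n+1)\ee\Big)\le2\theta\qquad\text{for all }\theta\ge\theta_* .
\end{equation}
If $\lambda_1>0$ we also ask that $\ee<\lambda_1$. Put $M=1+\max|\lambda_j|$. Apply Lemma \ref{lem:adapted} with $\eta=\ee/(8n(1+M))$, and with $\delta$ so small that $\Delta V\le\sum\lambda_j+\ee/2$ in $B_\delta$. Given a starting time $s$, we look for a supersolution $\bar\rho=\rho_{\underline w}$ with
\[
\underline w(t,x)=b(t)+\sum_jq_j(t)\phi_j(x),\qquad t\ge s .
\]

\textbf{Step 1. The coefficients.} For a step function $\theta(t)\ge\theta_*$ and a small $b_0\in(0,1)$, let
\[
b'=-2\theta b,\qquad q_j'=2q_j(\lambda_j-\theta-\ee-q_j),\qquad b(s)=q_j(s)=b_0 .
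\]
Then $0<b\le b_0$ and $0<q_j\le\max\{b_0,\lambda_j-\ee\}\le M$. We choose $\theta$ so that
\begin{equation}\label{eq:inv}
q_j\ge\lambda_j-\theta-3\ee\qquad\text{for all }j\text{ and }t\ge s .
\end{equation}
Start from a value $\theta\in\theta_*+\ee\mathbb N$ larger than $\lambda_n$. While $\theta$ is constant, the logistic equations preserve \eqref{eq:inv}, and after a finite time $q_j\ge\lambda_j-\theta-2\ee$ for all $j$. At that time we lower $\theta$ by $\ee$, which keeps \eqref{eq:inv}. After finitely many steps we reach $\theta_*$, and we keep this value. Hence $b(t)\ge c_se^{-2\theta_*t}$, and so $\bar\rho\le C_se^{\gamma t}$.

\textbf{Step 2. The differential inequality.} The function $\underline w$ is Lipschitz and $\Delta\underline w$ is a measure. By the product rule,
\[
\bar\rho_t-\nabla\cdot\big(\bar\rho\nabla(V-\underline w)\big)=-\frac{\bar\rho}{(1-m)\underline w}\Big[\underline w_t-\nabla V\cdot\nabla\underline w+|\nabla\underline w|^2+(1-m)\underline w\,\Delta(V-\underline w)\Big].
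\]
By (a) and (b), the first three terms in the bracket add up to at most
\[
-2\theta b+\sum_j2q_j\phi_j\big(-\theta-\ee+\eta+\eta q_j\big)\le-2\theta\underline w .
\]
By (a), \eqref{eq:inv} and $q_j>0$,
\[
\Delta(V-\underline w)\le\sum_j(\lambda_j-q_j)+\ee\le\sum_j\min\{\lambda_j,\theta\}+(3n+1)\ee .
\]
By \eqref{eq:gap} the bracket is non-positive. So $\bar\rho$ is a supersolution in $B_\delta$.

\textbf{Step 3. Comparison.} If $\delta$ and then $b_0$ are small, we have $\underline w\le V-\delta'$ on $K$, for some $\delta'>0$ independent of $s$. When $V(0)>0$, this follows from $\underline w\le b_0+C\delta^2$. When $\lambda_1>0$, it follows from
\[
\underline w\le b_0+\tfrac12\sum_j(\lambda_j-\ee)x_j^2+\tfrac\ee{16}|x|^2\le V+b_0-\tfrac\ee4|x|^2 .
\]
Thus $p<-\delta'$ on $K\cap\{\rho>\bar\rho\}$. We apply Lemma \ref{lem:kato}, integrate by parts, and use $\rho^m\le C\rho$ on $K$ and \eqref{eq:key}. This gives
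\begin{equation}\label{eq:leak}
\ddt\int\chi(\rho-\bar\rho)_+\le C\int_{K\cap\{p<-\delta'\}}\rho\le CD(t),
\end{equation}
with $C$ independent of $s$ and $b_0$. Decrease $b_0$ so that $\bar\rho(s)\ge\rho(s)$ in $B_\delta$. Then
\[
\int_{B_{\delta/2}}(\rho(t)-C_se^{\gamma t})_+\le C\int_s^\infty D\qquad\text{for all }t\ge s .
\]
The right-hand side tends to $0$ as $s\to\infty$. On $B_r\setminus B_{\delta/2}$ the solution converges in $L^1$, so the result follows.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $0<\gamma<\Lambda^+(\gamma)$, then $\displaystyle\lim_{t\to\infty}\int_{B_r}(\rho(t)-e^{\gamma t})_+=\alpha^*$.
\end{proposition}

\begin{proof}
The upper limit is at most $\alpha^*$, by Theorem \ref{thm:main}(ii) and the inequality $(\rho-e^{\gamma t})_+\le(\rho-\rho_{V+h})_++(\rho_{V+h}-e^{\gamma t})_+$. We now bound the lower limit.

Let $J=\{j:\lambda_j>0\}$ and $\theta=\frac{1-m}2\gamma$. Choose $\eta$ so small that the numbers $\gamma_j=\min\{\lambda_j-\eta,\theta\}$, $j\in J$, are positive and have sum $\bar\gamma>\gamma$. Then $(1-m)\bar\gamma>2\theta$. Since $\bar\gamma\le|J|\theta$, we also have $|J|(1-m)>2$. Apply Lemma \ref{lem:adapted}. For $\ell\le1$ and $t\ge s$, define in $B_\delta$
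\[
R_j=\ell e^{-\gamma_j(t-s)},\qquad Z=\sum_{j\in J}\frac{d_j^2}{R_j^2},\qquad\psi=(1-Z)_+^2,\qquad\Sigma_t=\{Z(t)<1\}.
\]
Put $R=\ell e^{-\theta(t-s)}\le\min R_j$. By (c) we have $Z_t\le\nabla V\cdot\nabla Z$ and $\Delta Z\le CR^{-2}$. Since $\psi$ is a convex non-increasing function of $Z$,
\[
\psi_t\ge\nabla V\cdot\nabla\psi,\qquad\Delta\psi\ge-CR^{-2}\mathbf 1_{\Sigma_t},\qquad|\nabla\psi|\le CR^{-1}\mathbf 1_{\Sigma_t}.
\]
By (d), $|\Sigma_t|\le C\ell^{|J|}e^{-\bar\gamma(t-s)}$. Testing the equation with $\chi\psi$, we find
\begin{align*}
\ddt\int\chi\psi\rho&=\int\chi\rho(\psi_t-\nabla V\cdot\nabla\psi)-\int\nabla(\chi\rho^m)\cdot\nabla\psi+\int\rho^m\nabla\chi\cdot\nabla\psi+\int\psi\rho\nabla p\cdot\nabla\chi\\
&\ge-CR^{-2}|\Sigma_t|^{1-m}-C\sqrt D\,\Big(\int_{K\cap\Sigma_t}\rho\Big)^{1/2}\\
&\ge-CR^{-2}|\Sigma_t|^{1-m}-C\big(D+|\Sigma_t|\big),
\end{align*}
where the last step is \eqref{eq:key2}. The constants do not depend on $s$ or $\ell$. Integrating in time,
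\[
\int_{\Sigma_t}\rho(t)\ge\int\chi\psi(s)\rho(s)-C\ell^{|J|(1-m)-2}-C\int_s^\infty D .
\]
Since $e^{\gamma t}|\Sigma_t|\to0$, the right-hand side is a lower bound for $\liminf_t\int_{B_r}(\rho(t)-e^{\gamma t})_+$. The function $\chi\psi(s)$ is continuous, non-negative, independent of $s$, and equal to $1$ at the origin. Let $s\to\infty$ along a sequence whose limit point has mass $\alpha^*$ at $0$, and then let $\ell\to0$.
\end{proof}

\subsection{Minima and saddles}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We take $x_*=0$. Condition \eqref{eq:well} holds with $\lambda=2$. By Lemma \ref{lem:trap}, all limit points have the mass $\alpha=\alpha^*$ at $0$.

\textbf{Step 1. Proof of \eqref{eq:rate}.} Here
\[
\Lambda(\gamma)=\Lambda^+(\gamma)=\min_{0\le k\le n}\big(\lambda_1+\dots+\lambda_{n-k}+k\tfrac{1-m}2\gamma\big).
\]
For $\gamma>0$, the terms with $k(1-m)\ge2$ exceed $\gamma$, because $\lambda_1>0$ and $n(1-m)>2$. Comparing the other terms with \eqref{eq:Gamma}, we see that $\Lambda(\gamma)>\gamma$ on $(0,\Gamma)$ and $\Lambda(\gamma)<\gamma$ on $(\Gamma,\infty)$. For $\gamma<\Gamma$ we apply Proposition \ref{prop:lower}. For $\gamma>\Gamma$ we apply Proposition \ref{prop:upper} with an exponent in $(\Gamma,\gamma)$.

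If $\alpha>0$, this also gives the lower bound in \eqref{eq:rateinf}. For the upper bound, note that $\rho_0$ lies below an element of $\mathcal R$. So we may assume that $\rho$ is regular.

\textbf{Step 2. A bound away from the origin.} Let $\ee\in(0,1)$ be small and $U=\{V<2L+1\}$. Put $C_V=\|\Delta V\|_{L^\infty(U)}$ and $c=\frac12\inf_{U\cap\{V\ge\ee\}}|\nabla V|^2$. We have $c>0$ because $\Cr=\{0\}$. For $s\le t\le s+T$, where $T=(L-\ee)/c$, set
\[
\underline w=b(t)\big(V-L+c(t-s)\big),\qquad b(t)=\tfrac12e^{-C_V(t-s)} .
\]
In $U\cap\{\underline w>0\}$, the bracket in Step 2 of Proposition \ref{prop:upper} equals
\[
-C_V\underline w+bc-b(1-b)|\nabla V|^2+(1-m)(1-b)\underline w\Delta V\le0 .
\]
Also $\partial_\nu(V-\underline w)\ge0$ on $\partial\Omega$. So $\rho_{\underline w}$ is a supersolution where $\underline w>0$, and we extend it by $+\infty$ elsewhere. We have $\underline w\le V+p$ at $t=s$, and also wherever $V\ge2L$. The set $\{\rho>\rho_{\underline w}\}$ stays away from $\{\underline w\le0\}$, so the proof of Lemma \ref{lem:kato} applies and gives $\underline w\le V+p$. Since $s$ is arbitrary,
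\[
V+p(t)\ge\tfrac12e^{-C_VT}(V-\ee)\qquad\text{for all }t\ge T .
\]
Thus $\rho$ is bounded, uniformly in time, outside each neighbourhood of $0$.

\textbf{Step 3. A bound near the origin.} Fix $\gamma>\Gamma$, and take $\delta$, $K$ and $\delta'$ from the proof of Proposition \ref{prop:upper}. Near $K$, Step 2 and \eqref{eq:bounds} show that $\rho$ is a bounded solution of a uniformly parabolic equation in divergence form with bounded coefficients. By the interior H\"older estimate \cite[Chapter III]{LSU} and Theorem \ref{thm:main}, $p(t)\to h\ge0$ uniformly on $K$. So, for $s$ large, the middle term of \eqref{eq:leak} vanishes for all $t\ge s$. Hence $\rho\le\bar\rho\le C_se^{\gamma t}$ in $B_{\delta/2}$. Together with Step 2, this proves \eqref{eq:rateinf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morse}]
The case $m\ge\frac{n-2}n$ is Proposition \ref{prop:good}, so let $m<\frac{n-2}n$. Consider a critical point that is not a local minimum, and place it at $0$. Then $\lambda_1<0$ and $V(0)>0$, and $\Lambda^+-\Lambda$ is a positive constant. We claim that $\alpha^*=0$. Let $S=\{\gamma>0:\gamma<\Lambda^+(\gamma)\}$, which is a bounded set.

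If $S$ is empty, Proposition \ref{prop:upper} applies with $\gamma=0$. Then $\rho(t)$ is equi-integrable in $B_r$ as $t\to\infty$, and $\alpha^*=0$.

Otherwise, $\Lambda(\gamma)<\Lambda^+(\gamma)\le\gamma$ for all $\gamma\ge\sup S$. By continuity, Proposition \ref{prop:upper} applies with some $\gamma_1<\sup S$. Choose $\gamma_2\in S$ with $\gamma_2>\gamma_1$. Then $\int_{B_r}(\rho(t)-e^{\gamma_2t})_+$ tends to $0$ by Proposition \ref{prop:upper}, and to $\alpha^*$ by Proposition \ref{prop:lower}. This proves the claim.

By Theorem \ref{thm:main}(ii), all limit points therefore have the form \eqref{eq:multi}, with the same $h$. By Lemma \ref{lem:trap} with $\lambda=2$, they have the same $\alpha_i$. The last assertion is Proposition \ref{prop:brouwer}.
\end{proof}

\section{Final comments}\label{sec:final}

\begin{enumerate}
\item When $\rho_0\ge\rho_V$, or when $m\ge\frac{n-2}n$, the constant $h$ is explicit. In general it is not a function of the mass, by Theorem \ref{thm:split}. We have the bounds in Theorem \ref{thm:main}(i) and \eqref{eq:trap}, but no formula.
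\item For several wells, we have not decided which of the states \eqref{eq:multi} with $h=0$, or with some $\alpha_i=0$, are reached.
\item Proposition \ref{prop:nolimit} shows that the hypothesis on $\Cr$ in Theorem \ref{thm:main}(iii) cannot be dropped. We do not know whether the hypothesis of a single zero can be dropped when the minima are degenerate.
\item Theorem \ref{thm:rate} gives the height of the peak up to a factor $e^{o(t)}$. We do not determine its profile, or the rate at a degenerate minimum.
\item Our proofs use the $L^1$ contraction, so they do not apply as they stand to the non-local model of \cite{CFG}.
\end{enumerate}

\appendix
\section{Functions adapted to the gradient flow of $V$}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:adapted}]
Let $A=D^2V(0)$ and $\delta\le1$, and let $\pi$ be the projection onto $\overline{B_\delta}$. Put $G(x)=\nabla V(\pi x)-A\pi x$ and $F(x)=Ax+G(x)$. Then $F=\nabla V$ in $B_\delta$ and $G(0)=0$. The Lipschitz constant $\omega$ of $G$ tends to $0$ with $\delta$. Fix $j$ and write $x=(y,z)$, where $y$ collects the coordinates with $\lambda_i<\lambda_j$.

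\textbf{Step 1. An invariant graph.} We recall the classical Lyapunov--Perron construction. If there are no $y$ coordinates, let $\mathcal M=\{0\}$. Otherwise, choose $\beta<\lambda_j$ larger than all the eigenvalues below $\lambda_j$. Consider the solutions of $\dot X=-F(X)$ on $(-\infty,0]$ with $X_y(0)=y$ and $\|X\|=\sup_{t\le0}e^{\beta t}|X(t)|<\infty$. They are the fixed points of
\[
X\mapsto\Big(e^{-tA}y-\int_0^te^{-(t-\tau)A}G_y(X(\tau))\,\mathrm d\tau,\ -\int_{-\infty}^te^{-(t-\tau)A}G_z(X(\tau))\,\mathrm d\tau\Big).
\]
This map has Lipschitz constant $C\omega$ for $\|\cdot\|$. For small $\delta$ it has a unique fixed point, which is a Lipschitz function of $y$. Let $\Psi(y)=X_z(0)$. Then $\Psi(0)=0$, and $\Psi$ has Lipschitz constant $\kappa\le C\omega$. Its graph $\mathcal M$ consists of the points whose backward orbit has finite norm. So $\mathcal M$ is invariant under the flow in both directions of time.

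\textbf{Step 2. The functions $\phi_j$.} Fix a small $\ee>0$, and then $\delta$ so small that $\kappa\le\ee/2$ and $\omega\le\ee^2$. Define
\[
P(z)=x_j^2+\ee\sum_{i\ne j,\ \lambda_i\ge\lambda_j}x_i^2,\qquad x\cdot Qx=P(z)-\ee|y|^2,\qquad\phi_j(x)=\frac12\max_{X\in\mathcal M}(x-X)\cdot Q(x-X),
\]
where $Q$ is diagonal. The maximum is attained because $2\kappa^2<\ee$. The function $\phi_j+\ee|x|^2/2$ is convex, so $\phi_j$ is locally Lipschitz. As a supremum of functions whose Laplacian is $\operatorname{tr}Q$, it satisfies $\Delta\phi_j\ge\operatorname{tr}Q\ge1-n\ee$.

Let $X$ be a maximiser, $\xi=x-X$ and $P_j=P(\xi_z)$. Comparing $X$ with $(y,\Psi(y))$ gives $P_j-\ee|\xi_y|^2\ge P_j-2\kappa|\xi_y|P_j^{1/2}$. Hence
\begin{equation}\label{eq:xi}
|\xi_y|^2\le P_j,\qquad(1-\ee)P_j\le2\phi_j\le P_j,\qquad|\xi|^2\le2P_j/\ee .
\end{equation}
Since $|X_z|\le\kappa(|x|+|\xi_y|)$, we have $(1-\kappa)P_j^{1/2}\le P(z)^{1/2}+\kappa|x|$. So $2\phi_j\le x_j^2+C\ee|x|^2$.

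At a point of differentiability, $\nabla\phi_j=Q\xi$. The orbit through $X$ stays in $\mathcal M$, so maximality gives $Q\xi\cdot F(X)=0$. Moreover, $Q_{ii}(\lambda_i-\lambda_j)\ge0$ for all $i$. Therefore, by \eqref{eq:xi},
\[
F\cdot\nabla\phi_j=Q\xi\cdot\big(F(x)-F(X)\big)\ge\lambda_j\,\xi\cdot Q\xi-\omega|\xi|^2\ge2(\lambda_j-C\ee)\phi_j .
\]
Finally, $|\nabla\phi_j-\xi_je_j|^2\le2\ee P_j$ and $\xi_j^2\le P_j$, where $e_j$ is the $j$-th coordinate vector. These vectors are orthogonal, so
\[
\Big|\sum_jq_j\nabla\phi_j\Big|\le(1+\sqrt{2n\ee})\Big(\sum_jq_j^2P_j\Big)^{1/2}.
\]
For $\ee$ small in terms of $\eta$, we obtain (a) and (b).

\textbf{Step 3. The functions $d_j$.} Let $d_j=\dist(\cdot,\mathcal M)$. Then $d_j(0)=0$ and $|\nabla d_j|\le1$. The function $d_j^2-|x|^2$ is concave, so $\Delta(d_j^2)\le2n$. Let $X\in\mathcal M$ be a nearest point to $x$, and $\xi=x-X$. Comparing $X$ with $(y,\Psi(y))$ gives $|\xi|\le|\xi_z|+\kappa|\xi_y|$, whence $|\xi_y|\le3\kappa|\xi|$. As in Step 2, $\xi\cdot F(X)=0$. At points of differentiability,
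\[
\tfrac12F\cdot\nabla(d_j^2)=\xi\cdot\big(F(x)-F(X)\big)\ge(\lambda_j-C\kappa^2-\omega)\,d_j^2 .
\]
This proves (c) for small $\delta$.

Also $|z-\Psi(y)|\le|\xi_z|+\kappa|\xi_y|\le2d_j$. So the condition $d_j<R_j$ confines $x_j$ to an interval of length $4R_j$ that depends only on $x_1,\dots,x_{j-1}$. Integrating in the order $x_n,\dots,x_1$ gives (d).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBDGV} A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez. Asymptotics of the fast diffusion equation via entropy estimates. \emph{Arch. Ration. Mech. Anal.} 191 (2009), 347--385.
\bibitem{BF} H. Brezis and A. Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.} 62 (1983), 73--97.
\bibitem{CL} C. Cao and X. Li. Large time asymptotic behaviors of two types of fast diffusion equations. arXiv:2011.02343.
\bibitem{CFG} J. A. Carrillo, A. Fern\'andez-Jim\'enez and D. G\'omez-Castro. Partial mass concentration for fast-diffusions with non-local aggregation terms. arXiv:2304.04582.
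\bibitem{CGV} J. A. Carrillo, D. G\'omez-Castro and J. L. V\'azquez. Infinite-time concentration in aggregation--diffusion equations with a given potential. \emph{J. Math. Pures Appl.} 157 (2022), 346--398. arXiv:2103.12631.
\bibitem{DS} P. Daskalopoulos and N. Sesum. On the extinction profile of solutions to fast-diffusion. arXiv:math/0609513.
\bibitem{DM} J. Denzler and R. J. McCann. Nonlinear diffusion from a delocalized source: affine self-similarity, time reversal, \& nonradial focusing geometries. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 865--888.
\bibitem{FLST} S. Fornaro, S. Lisini, G. Savar\'e and G. Toscani. Measure valued solutions of sub-linear diffusion equations with a drift term. arXiv:1009.4305.
\bibitem{HP} M. A. Herrero and M. Pierre. The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. \emph{Trans. Amer. Math. Soc.} 291 (1985), 145--158.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
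\bibitem{Lieberman} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{OR} S. Osher and J. Ralston. $L^1$ stability of travelling waves with applications to convective porous media flow. \emph{Comm. Pure Appl. Math.} 35 (1982), 737--749.
\bibitem{PdM} J. Palis and W. de Melo. \emph{Geometric Theory of Dynamical Systems}. Springer, 1982.
\bibitem{Talenti} G. Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.
\end{thebibliography}

\end{document}
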